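\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newtheorem*{theoremmain}{Theorem~\ref{thm:main}}
\newtheorem*{theoremrate}{Theorem~\ref{thm:rate}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dis}{\nu_{\mathrm{dis}}}
\newcommand{\osc}{\nu_{\mathrm{osc}}}
\newcommand{\zig}{\nu_{\mathrm{zig}}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Shortening Reeb flows in the discriminant and oscillation norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

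\begin{abstract}
In this paper we show that Reeb flows are rarely geodesics for the discriminant and oscillation norms on the universal cover of a contactomorphism group. On a closed contact manifold of dimension at least three, a non-degenerate Reeb flow with a closed orbit is never a geodesic for all time, and a periodic Reeb flow can be one only if it is Zoll. This answers a question of Colin and Sandon, and it settles the case of lens spaces with unequal weights, which was left open by Allais, Arlove, and Sandon. We also bound the growth of the norm along the standard Reeb flow of a lens space from both sides, and we compute the growth rate for infinite families in every dimension.
\end{abstract}

\section{Introduction}
A bi-invariant metric on a group of transformations raises the question of which paths are shortest, and one-parameter subgroups are the first candidates. For Hofer's metric on the Hamiltonian group, this question links the geometry of the group to the dynamics of individual flows \cite{BP}, \cite{LM}, \cite{U}. In contact geometry the natural candidates are Reeb flows, and the lengths involved are integers.

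Colin and Sandon defined the discriminant and oscillation norms by counting the embedded pieces needed to build a contact isotopy \cite{CS}. If the shortest closed orbit of a Reeb flow $r_t$ has period $\sigma$, then the path $\{r_t\}_{0\le t\le T}$ has length $\lfloor T/\sigma\rfloor+1$. We call the flow a \textit{geodesic} if this length equals the norm of $r_T$ for every $T>0$. In Section 2 of \cite{CS}, the authors asked whether some condition on the contact manifold, such as orderability or the absence of contractible orbits, forces Reeb flows to be geodesics.

The results obtained since then have been positive. Using the non-linear Maslov index of \cite{Gi} and \cite{GKPS}, Allais, Arlove, and Sandon proved that the standard Reeb flow on a lens space with equal weights is a geodesic \cite{AAS}. Arlove proved the same for Zoll flows on strongly orderable manifolds \cite{A2}, and there are related results for $\R^{2n}\times S^1$ \cite{A1} and for Legendrian isotopies \cite{AA}. For lens spaces with unequal weights, the lower bound in \cite{AAS} is smaller than the length. That paper leaves this case open and suggests that the flow might be shortened.

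In this paper we develop a shortening procedure which works on any closed contact manifold. Throughout, $\nu$ denotes the discriminant, oscillation, or zigzag norm, and the \textit{rate} of a Reeb flow is
\[
\kappa_\nu=\lim_{T\to\infty}\frac{\nu(r_T)}{T}.
\]
A geodesic has rate $1/\sigma$. Our main result shows that this value is seldom reached.

\begin{theoremmain}
Let $\alpha$ be a contact form on a closed connected manifold of dimension at least three. Suppose either that $\alpha$ is non-degenerate and has a closed Reeb orbit, or that $\alpha$ is Besse but not Zoll. Then $\kappa_\nu<1/\sigma$, so the Reeb flow is not a geodesic.
\end{theoremmain}

It follows that no condition on the contact structure has the effect asked for in \cite{CS} (Corollary~\ref{cor:CS}). It also follows that the standard Reeb flow on a lens space is a geodesic exactly when the weights are equal (Corollary~\ref{cor:lens}).

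We deduce Theorem~\ref{thm:main} from a more general statement, Theorem~\ref{thm:short}. If the shortest orbits of a geodesic form a Morse--Bott family, then some components of this family must have coisotropic points, and the union of these components cannot be displaced. The proof constructs a contractible loop of contactomorphisms which is positive along the shortest orbits. Running this loop slowly against the Reeb flow delays the first return of every point, and after a full turn it has no effect on the element of the universal cover. This is a contact counterpart of the curve shortening techniques of Hofer geometry \cite{Si}, \cite{LM}, \cite{U}.

Our second result measures how much can be saved on a spherical space form $S^{2n-1}/G$, where the Reeb flow of the sphere is normalized to have period one. The lower bound involves the smallest age $\mu(G)$ of a non-trivial element of $G$. The upper bound $\Lambda(k;w)$ is the maximum of an explicit function on a polytope. Both are defined in Section~\ref{sect:background}.

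\begin{theoremrate}
Let $G\subset U(n)$, $n\geq 2$, be a non-trivial finite group acting freely on $S^{2n-1}$. For every $T>0$, the standard Reeb flow on $S^{2n-1}/G$ satisfies
\[
\nu(r_T)\geq\left\lfloor \frac{nT}{\mu(G)}\right\rfloor+1.
\]
If the quotient is the lens space $L(k;w)$, then $n/\mu(G)\le\kappa_\nu\le\Lambda(k;w)$.
\end{theoremrate}

The lower bound of \cite{AAS} for lens spaces is $\lfloor dT\rfloor+1$, where $d$ is the number of scalar matrices in $G$, and we always have $n/\mu(G)\geq\max(d,2)$. On $L(p,p-1)$, for example, the Reeb flow has length $\lfloor pT\rfloor+1$, while its rate is exactly $2$ for every $p$.

Sections~\ref{sect:background} and \ref{sect:norms} fix notation and state the results we use from \cite{CS} and \cite{AAS}. Section~\ref{sect:main} derives Theorem~\ref{thm:main} and its corollaries from Theorem~\ref{thm:short}, which is proved in Section~\ref{sect:shortpf}. Section~\ref{sect:ratepf} proves Theorem~\ref{thm:rate}. Section~\ref{sect:ex} gives families of lens spaces for which the two bounds agree. They do not agree in general, and we do not determine the rate for every lens space.

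\section{Background}\label{sect:background}
Here we set our conventions and describe three classes of flows which recur in the paper. General facts about contact manifolds may be found in \cite{Ge}.

\subsection{Basic definitions}
Let $M$ be a closed connected manifold of dimension at least three, with a cooriented contact structure $\xi=\ker\alpha$. Write $R$ for the Reeb vector field and $r_t$ for its flow. A function $f$ determines a contact vector field $X_f$ by
\[
\alpha(X_f)=f,\qquad \iota_{X_f}d\alpha=df(R)\,\alpha-df,
\]
and we write $\phi_f^t$ for the flow of $X_f$. The contact bracket is
\begin{equation}\label{eq:bracket}
\{f,g\}=\alpha([X_f,X_g])=dg(X_f)-g\,df(R).
\end{equation}

A smooth path of contactomorphisms $\phi_t$ is generated by the vector field $Y^\phi_t=\dot\phi_t\circ\phi_t^{-1}$, and its \textit{Hamiltonian} is $\alpha(Y_t^\phi)$. The product $\phi_t\psi_t$ is generated by $Y^\phi_t+(\phi_t)_*Y^\psi_t$. A path is \textit{positive} if its Hamiltonian is positive, and it is \textit{positive on} $A\subset M$ if its Hamiltonian is positive at each point of $A$ at all times. Negative paths are defined in the same way.

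Let $\G(M)$ be the universal cover of the identity component of the contactomorphism group. We also write $r_T$ and $\phi_f^T$ for the elements of $\G(M)$ obtained by following these flows for time $T$. A \textit{loop in} $\G(M)$ is a smooth $2\pi$-periodic path in $\G(M)$. It need not pass through the identity.

\begin{definition}
A point $x$ is a \textit{discriminant point} of a contactomorphism $\phi$ if $\phi(x)=x$ and $(\phi^*\alpha)_x=\alpha_x$.
\end{definition}

Discriminant points correspond to fixed points of the lift of $\phi$ to the symplectization, so their existence is invariant under conjugation.

\begin{definition}
Suppose that $\alpha$ has a closed Reeb orbit, and let $\sigma>0$ be the smallest period. The \textit{systolic set} is $Z=\{x\in M: r_\sigma(x)=x\}$. It is \textit{clean} if it is a submanifold, possibly with components of different dimensions, and $T_zZ=\ker(D_zr_\sigma-I)$ for all $z\in Z$.
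\end{definition}

A clean systolic set has finitely many components. Each is invariant under the Reeb flow, and $T_zZ=\R R\oplus(T_zZ\cap\xi_z)$.

\begin{definition}
The \textit{coisotropic part} $Z_c$ of a clean systolic set is the union of those components which contain a point $z$ where $T_zZ\cap\xi_z$ is a coisotropic subspace of $(\xi_z,d\alpha)$.
\end{definition}

A set $A$ is \textit{displaceable} if $\psi(A)\cap A=\emptyset$ for some $\psi\in\G(M)$. In particular, the empty set is displaceable.

\subsection{First example: Non-degenerate and periodic flows}
The form $\alpha$ is \textit{non-degenerate} if the linearized return map on $\xi$ of every closed orbit has no eigenvalue equal to one. It is \textit{Besse} if all Reeb orbits are closed, and \textit{Zoll} if they also have the same minimal period.

\begin{lemma}\label{lem:ex}
If $\alpha$ is non-degenerate and has a closed orbit, or if $\alpha$ is Besse but not Zoll, then $Z$ is clean and $Z_c=\emptyset$.
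\end{lemma}

\begin{proof}
In the first case $Z$ is a finite union of orbits, $\ker(D_zr_\sigma-I)=\R R$, and $T_zZ\cap\xi_z=0$.

In the second case the orbits have a common period by Wadsley's theorem \cite{W}, so the diffeomorphism $r_\sigma$ has finite order. Its fixed set is therefore clean, and $T_zZ\cap\xi_z$ is the fixed space of a symplectic map of finite order. This space is symplectic. Since $M$ is connected and $Z\neq M$, every component of $Z$ has positive codimension. A proper symplectic subspace is not coisotropic.
\end{proof}

\subsection{Second example: Spherical space forms}
Let $n\geq2$, and put $e(t)=\exp(2\pi\sqrt{-1}\,t)$ and $\one=(1,\dots,1)$. On $\C^n$, write $z_j=|z_j|e(\theta_j)$ and set
\[
x_j=\pi|z_j|^2,\qquad E=\sum_j x_j,\qquad \lambda=\sum_j x_j\,d\theta_j.
\]
The restriction of $\lambda$ to $S^{2n-1}=\{E=1\}$ is a contact form with Reeb flow $z\mapsto e(t)z$. If a non-trivial finite group $G\subset U(n)$ acts freely on the sphere, this descends to the \textit{standard Reeb flow} on $S^{2n-1}/G$, which is Besse.

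\begin{definition}
Write the eigenvalues of $g\in G\setminus\{1\}$ as $e(v_1),\dots,e(v_n)$ with $0<v_j<1$. Following \cite{IR}, the \textit{age} of $g$ is $\sum_j v_j$. Let $\mu(G)$ be the smallest age of such an element.
\end{definition}

The ages of $g$ and $g^{-1}$ add up to $n$, so $\mu(G)\le n/2$. If $G$ contains $d>1$ scalar matrices, then $\mu(G)\le n/d$.

\subsection{Third example: Toric flows on lens spaces}\label{sect:toric}
Let $k\geq2$, and let the \textit{weights} $w=(w_1,\dots,w_n)$ be integers prime to $k$, considered modulo $k$. The lens space $L(k;w)$ is the quotient of $S^{2n-1}$ by the group $G$ generated by $\diag(e(w_j/k))$. We abbreviate $L(p;1,q)$ to $L(p,q)$.

The symplectization of $L(k;w)$ is $(\C^n\setminus0)/G$. We identify contact Hamiltonians with $G$-invariant functions on $\C^n\setminus0$ which are homogeneous of degree two, and contactomorphisms with their lifts to the symplectization. A Hamiltonian is \textit{toric} if it is a smooth function $F(x)$ on $\R^n_{\geq0}\setminus0$, homogeneous of degree one. Its flow is
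\begin{equation}\label{eq:toric}
z_j\mapsto e\bigl(t\,\partial_jF(x)\bigr)z_j .
\end{equation}
Toric flows commute with one another, and $E$ generates the Reeb flow.

Let $\N=\Z^n+\Z\frac{w}{k}$. For $x\in\R^n_{\geq0}$, define
\[
m(x)=\min\{\langle v,x\rangle : v\in\N,\ v_j>0\text{ for all }j\}.
\]
The minimum is attained on the set $V=\N\cap(0,1]^n$, which has $k$ elements. The function $m$ is concave and positive away from the origin, and $m(\one)=\mu(G)$.

\begin{lemma}\label{lem:toric}
Let $F$ be toric and $t>0$. Suppose that $\phi_F^t$ has a discriminant point lying over $x$, and that $F(x)>0$.
\begin{enumerate}
\item If $|\partial_jF(x)|\le B$ for all $j$, then $t\geq 1/(kB)$.
\item If $\partial_jF(x)>0$ for all $j$ and $F(x)\le m(x)$, then $t\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Equation~\ref{eq:toric}, some $v\in\N$ satisfies $v_j=t\,\partial_jF(x)$ whenever $x_j>0$. Euler's identity gives $\langle v,x\rangle=tF(x)>0$. Hence one of these $v_j$ is a non-zero multiple of $1/k$, which proves the first claim. For the second, add integers to the coordinates of $v$ with $x_j=0$ to make every coordinate positive. Then $tF(x)\geq m(x)\geq F(x)$.
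\end{proof}

\begin{definition}
For $i\neq j$, let $a_{ij}\in\{1,\dots,k-1\}$ be the solution of $w_i+a_{ij}w_j\equiv0 \pmod k$. Set
\[
\Delta=\{x\in\R^n_{\geq0}\setminus0 : x_j\le a_{ij}x_i\text{ for all }i\neq j\},
\qquad
\Lambda(k;w)=\max_{x\in\Delta}\frac{E(x)}{m(x)}.
\]
\end{definition}

The cone $\Delta$ contains $\one$, where the ratio $E/m$ takes the value $n/\mu(G)$.

\section{Norms and selectors on contactomorphism groups}\label{sect:norms}
We now recall the norms of Colin and Sandon, followed by the spectral selectors of Allais, Arlove, and Sandon. The selectors are needed only for the lower bound in Theorem~\ref{thm:rate}.

\subsection{The norms of Colin and Sandon}

\begin{definition}
A path of contactomorphisms $\phi_t$ on a compact interval is \textit{embedded} if $\phi_t\phi_s^{-1}$ has no discriminant point for $s<t$.
\end{definition}

We call an element of $\G(M)$ embedded, positive embedded, or negative embedded if it is represented by such a path starting at the identity. Every element is a product of positive and negative embedded elements \cite{CS}.

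\begin{definition}
The \textit{discriminant norm} $\dis(\phi)$ is the least number of embedded elements with product $\phi$. The \textit{zigzag norm} $\zig(\phi)$ is defined in the same way, with each factor required to be positive or negative embedded. Among factorizations of this second kind, take the least possible number of positive factors and the least possible number of negative factors. Their sum is the \textit{oscillation norm} $\osc(\phi)$.
\end{definition}

Each of these functions is symmetric, subadditive, and invariant under conjugation \cite{CS}. (The oscillation norm is degenerate when $M$ is not orderable, but this plays no role here.) We have $\dis\le\zig$ and $\osc\le\zig$, so it is enough to prove upper bounds for $\zig$. Write
\[
\|\phi\|=\lim_{l\to\infty}\frac{\zig(\phi^l)}{l}.
\]
This function is symmetric, and it is subadditive on commuting elements.

Suppose that $f>0$ and that $\phi_f^t$ has no discriminant point for $0<t<t_0$. Dividing $[0,T]$ into intervals shorter than $t_0$ gives
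\begin{equation}\label{eq:cut}
\zig(\phi_f^T)\le\lfloor T/t_0\rfloor+1,\qquad \|\phi_f^T\|\le T/t_0 .
\end{equation}
A segment of the Reeb flow is embedded exactly when its duration is less than $\sigma$. Thus $\lfloor T/\sigma\rfloor+1$ is the least number of embedded segments into which $\{r_t\}_{0\le t\le T}$ can be divided.

\begin{definition}
The Reeb flow is a \textit{geodesic} for $\nu$ if $\nu(r_T)=\lfloor T/\sigma\rfloor+1$ for all $T>0$. Its \textit{rate} is $\kappa_\nu=\lim_{T\to\infty}\nu(r_T)/T$.
\end{definition}

The limit exists because $\nu(r_T)$ is subadditive and locally bounded in $T$.

\subsection{Spectral selectors on lens spaces}\label{sect:selectors}
Let $L=L(p;w)$ with $p$ prime. Lifting a path which represents $\phi\in\G(L)$ and taking its endpoint gives a contactomorphism $\bar\phi$ of $S^{2n-1}$. The next theorem lists the properties that we need, with the selectors of \cite{AAS} divided by $2\pi$ to match our normalization.

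\begin{theorem}[\cite{AAS}, Theorem 1.1 and Remark 1.4]\label{thm:AAS}
There are functions $c_j:\G(L)\to\R$, $j\in\Z$, which are continuous in the $C^1$ topology and satisfy the following:
\begin{enumerate}
\item\label{s:order} $c_j\le c_{j+1}$ and $c_{j+2n}=c_j+1$, and $c_j(\id)=0$ for $-2n+1\le j\le0$.
\item\label{s:spec} If $c_j(\phi)=T$, then $e(-T)\bar\phi$ has a discriminant point on $S^{2n-1}$.
\item\label{s:neg} If $\phi$ is represented by a negative path, then $c_0(\phi)<0$.
\item\label{s:tri} If $c_0(\psi)\le0$, then $c_0(\phi\psi)\le c_0(\phi)$.
\item\label{s:mult} Suppose that $c_{j-1}(\phi)<c_j(\phi)=\dots=c_{j+l}(\phi)=T<c_{j+l+1}(\phi)$ with $l\geq1$. Let $A\subset L$ be the set of discriminant points of $r_{-T}\phi$. Then the image of $\check H^*(L;\Z_p)\to\check H^*(A;\Z_p)$ has dimension at least $l$, and at least $l+1$ if $j$ is odd.
\end{enumerate}
\end{theorem}

In the terminology of \cite{AAS}, the values at the identity follow from normalization and Poincar\'e duality, (\ref{s:neg}) follows from the continuity estimate, and (\ref{s:tri}) is a case of the triangle inequality.

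\section{Reeb flows which are not geodesics}\label{sect:main}

\subsection{The shortening theorem}

\begin{theorem}\label{thm:main}
Let $\alpha$ be a contact form on a closed connected manifold of dimension at least three. Suppose either that $\alpha$ is non-degenerate and has a closed Reeb orbit, or that $\alpha$ is Besse but not Zoll. Then $\kappa_\nu<1/\sigma$, so the Reeb flow is not a geodesic.
\end{theorem}

The strict inequality shows that $\{r_t\}_{0\le t\le T}$ fails to minimize length for every sufficiently large $T$. Both cases are instances of the following statement, which we prove in Section~\ref{sect:shortpf}.

\begin{theorem}\label{thm:short}
Suppose that $\alpha$ has a closed Reeb orbit, that the systolic set $Z$ is clean, and that its coisotropic part $Z_c$ is displaceable. Then $\kappa_\nu<1/\sigma$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ex}, $Z$ is clean and $Z_c$ is empty, so Theorem~\ref{thm:short} applies.
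\end{proof}

The first consequence answers the question of Colin and Sandon.

\begin{corollary}\label{cor:CS}
Every closed connected cooriented contact manifold of dimension at least three has a contact form with a closed Reeb orbit whose flow is a geodesic for none of the three norms.
\end{corollary}

\begin{proof}
A positively transverse knot has a neighborhood $\R/\Z\times D$, with $D$ a ball in a complex vector space, on which $\xi=\ker(d\theta+\lambda)$ \cite{Ge}. Choose a contact form which equals $(d\theta+\lambda)/(1+a\pi|z|^2)$ near the knot, with $a>0$ irrational. The knot is then a non-degenerate closed orbit, so a closed orbit persists under small perturbations of the form. Non-degenerate forms are dense, and Theorem~\ref{thm:main} applies to any nearby one.
\end{proof}

Recall that $M$ is \textit{strongly orderable} if the diagonal in the contact product $M\times M\times\R$ admits no contractible positive Legendrian loop. Arlove showed that Zoll flows on such manifolds are geodesics for $\dis$ and $\osc$ \cite{A2}. Theorem~\ref{thm:main} supplies the converse.

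\begin{corollary}
On a closed connected strongly orderable contact manifold, a Besse flow is a geodesic if and only if it is Zoll.
\end{corollary}

\subsection{Space forms}

\begin{theorem}\label{thm:rate}
Let $G\subset U(n)$, $n\geq 2$, be a non-trivial finite group acting freely on $S^{2n-1}$. For every $T>0$, the standard Reeb flow on $S^{2n-1}/G$ satisfies
\[
\nu(r_T)\geq\left\lfloor \frac{nT}{\mu(G)}\right\rfloor+1.
\]
If the quotient is the lens space $L(k;w)$, then $n/\mu(G)\le\kappa_\nu\le\Lambda(k;w)$.
\end{theorem}

This is proved in Section~\ref{sect:ratepf}. We can now decide which standard flows are geodesics.

\begin{corollary}\label{cor:lens}
For $G$ as in Theorem~\ref{thm:rate}, the standard Reeb flow on $S^{2n-1}/G$ is a geodesic if and only if $G$ consists of scalar matrices. In particular, the flow on $L(k;w)$ is a geodesic if and only if $w_1\equiv\dots\equiv w_n\pmod k$.
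\end{corollary}

\begin{proof}
The scalar case is due to \cite{AAS}. It also follows from Theorem~\ref{thm:rate}, since a scalar group of order $k$ has $\sigma=1/k$ and $\mu(G)=n/k$.

Conversely, if the flow is a geodesic, then it is Zoll by Theorem~\ref{thm:main}. The scalar $e(\sigma)$ then acts trivially on the quotient, so it belongs to $G$. Let $e(v)$ be an eigenvalue of some $g\in G$, with $v>0$. An eigenvector gives a closed orbit of period $v$, so $v$ is a multiple of $\sigma$ and $e(-v)g\in G$. This element fixes a point of the sphere, and hence $g=e(v)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:short}}\label{sect:shortpf}

\subsection{Overview of proof}
The argument has a dynamical step and a construction. The dynamical step converts a loop into a saving in length.

\begin{proposition}\label{prop:slow}
If $Z$ is clean and some loop in $\G(M)$ is positive on $Z$, then $\kappa_\nu<1/\sigma$.
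\end{proposition}

On an orderable manifold no loop in $\G(M)$ is positive everywhere \cite{EP}, so the construction has to use the shape of $Z$. We treat $Z_0=Z\setminus Z_c$ and $Z_c$ separately.

\begin{lemma}\label{lem:small}
There is a loop $a_t$ in $\G(M)$ which is positive on $Z_0$ and acts as the identity on a fixed neighborhood of $Z_c$.
\end{lemma}

\begin{lemma}\label{lem:displace}
If $Z_c$ is displaceable, there is a loop $b_t$ in $\G(M)$ which is positive on $Z_c$.
\end{lemma}

When $Z_0$ or $Z_c$ is empty, the corresponding loop may be taken to be constant at the identity. For a positive integer $Q$, the loop $a_{Qt}b_t$ is generated by
\[
Q\,Y^a_{Qt}+(a_{Qt})_*Y^b_t .
\]
On $Z_c$ this field equals $Y^b_t$, so the loop is positive there. On $Z_0$ the Hamiltonian of the first term grows linearly in $Q$, while the second term is bounded independently of $Q$. For large $Q$ the loop is therefore positive on all of $Z$, and Proposition~\ref{prop:slow} gives Theorem~\ref{thm:short}. It remains to prove the three statements.

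\subsection{Slowing the Reeb flow}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Let $\ell_t$ be the loop and $h_t$ its Hamiltonian. Choose $c>0$ so that $h_t\geq2c$ on $Z$ for all $t$. For $\delta>0$, set
\[
\psi_t=\ell_{\delta t}^{-1}\,r_t,\qquad \sigma_\delta=\sigma(1+c\delta).
\]
The path $\psi_t$ is generated by $(\ell_{\delta t}^{-1})_*(R-\delta X_{h_{\delta t}})$, so it is positive when $\delta$ is small. We claim that for small $\delta$, the map
\[
\psi_{s+\tau}\psi_s^{-1}=\ell_{\delta(s+\tau)}^{-1}\,r_\tau\,\ell_{\delta s}
\]
has no fixed point for any $s\in\R$ and $0<\tau\le\sigma_\delta$.

Suppose that the claim fails. Applying $\ell_{\delta s}$ to the fixed points, we obtain sequences $\delta_i\to0$, $s_i\in\R$, $\tau_i\in(0,\sigma_{\delta_i}]$, and $y_i\in M$ such that
\[
r_{\tau_i}(y_i)=\ell_{\delta_i(s_i+\tau_i)}\,\ell_{\delta_is_i}^{-1}(y_i).
\]
After passing to a subsequence, we may assume that $y_i\to y$, $\tau_i\to\tau\in[0,\sigma]$, and $\delta_is_i\to\theta$ in $\R/2\pi\Z$. The right-hand side is obtained from $y_i$ by following the field $X_{h_t}$ for time $\delta_i\tau_i$, starting at $t=\delta_is_i$. In a chart around $y$, this gives
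\begin{equation}\label{eq:drift}
r_{\tau_i}(y_i)-y_i=\delta_i\tau_i\bigl(X_{h_\theta}(y)+o(1)\bigr).
\end{equation}
In particular $r_\tau(y)=y$, so $\tau=0$ or $\tau=\sigma$.

If $\tau=0$, the left-hand side of Equation~\ref{eq:drift} is $\tau_i(R(y)+o(1))$. Dividing by $\tau_i$ gives $R(y)=0$, which is impossible.

Thus $\tau=\sigma$ and $y\in Z$. Choose the chart so that $Z$ is a linear subspace, and let $W$ be a complementary subspace. Write $y_i=z_i+u_i$ with $z_i\in Z$ and $u_i\in W$, and put $D=D_yr_\sigma$. The map $(t,x)\mapsto r_t(x)-x$ vanishes at $(\sigma,z_i)$, so
\begin{equation}\label{eq:taylor}
r_{\tau_i}(y_i)-y_i=(D-I)u_i+(\tau_i-\sigma)R(y)+o\bigl(|u_i|+|\tau_i-\sigma|\bigr).
\end{equation}
The Reeb flow preserves $\alpha$, so $D-I$ takes values in $\xi_y$. Since $Z$ is clean, $D-I$ is injective on $W$. It follows that the linear map $(u,t)\mapsto(D-I)u+tR(y)$ is injective on $W\times\R$. Comparing Equations~\ref{eq:drift} and \ref{eq:taylor}, we find that $|u_i|+|\tau_i-\sigma|=O(\delta_i)$. Now apply $\alpha_y$ to both equations:
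\[
\tau_i-\sigma=\delta_i\sigma h_\theta(y)+o(\delta_i)\geq 2c\sigma\delta_i+o(\delta_i).
\]
This contradicts $\tau_i-\sigma\le c\sigma\delta_i$ and proves the claim.

Fix a small $\delta$. Every segment of $\psi_t$ of duration at most $\sigma_\delta$ is positive and embedded, so $\psi_T\psi_0^{-1}$ is a product of $\lceil T/\sigma_\delta\rceil$ positive embedded elements. When $T$ is a multiple of $2\pi/\delta$, we have $\ell_{\delta T}=\ell_0$ in $\G(M)$, and therefore $\psi_T\psi_0^{-1}=\ell_0^{-1}r_T\ell_0$. For these $T$, conjugation invariance gives $\zig(r_T)\le\lceil T/\sigma_\delta\rceil$. Hence $\kappa_\nu\le1/\sigma_\delta<1/\sigma$.
\end{proof}

\subsection{Small loops near the non-coisotropic components}
The next construction moves $Z_0$ around small circles in symplectic normal directions, so that the enclosed area appears as a positive Hamiltonian. It is modeled on the scrubbing motion of Lalonde and McDuff \cite{LM}. Related flexibility results were proved by G\"urel for nowhere coisotropic submanifolds of symplectic manifolds \cite{Gu}, and by Dimitroglou Rizell and Sullivan for non-Legendrian submanifolds \cite{DS}.

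\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $z\in Z_0$. The subspace $T_zZ\cap\xi_z$ is not coisotropic, so its symplectic complement in $\xi_z$ contains vectors $u,u'$ with $d\alpha(u,u')>0$. The covectors $-\iota_ud\alpha$ and $-\iota_{u'}d\alpha$ annihilate $T_zZ$. They are therefore the differentials at $z$ of functions $f$ and $g$ which vanish on $Z$. Then $X_f(z)=u$, and Equation~\ref{eq:bracket} gives
\[
\{f,g\}(z)=d\alpha(u,u')>0.
\]
For any function $\chi$, the same equation shows that $\{\chi f,\chi g\}=\chi^2\{f,g\}$ on $Z$. Cut off near $z$ and use the compactness of $Z_0$. This produces functions $f_1,g_1,\dots,f_J,g_J$, all vanishing on $Z$ and near $Z_c$, such that
\[
S=\frac12\sum_{j=1}^J j\,\{f_j,g_j\}
\]
is positive on $Z_0$.

Give each pair its own frequency by setting
\[
A_t=\sum_{j=1}^J(f_j\sin jt+g_j\cos jt).
\]
By orthogonality of the trigonometric functions, the mean of $\frac12\{A_t,\dot A_t\}$ over a period is $-S$. Hence
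\[
B_t=\int_0^t\Bigl(S+\tfrac12\{A_s,\dot A_s\}\Bigr)ds
\]
is $2\pi$-periodic. For $\epsilon>0$, put $F_t=\epsilon A_t+\epsilon^2B_t$, and let $a_t=\phi^1_{F_t}\in\G(M)$ be the time-one element of the autonomous flow of $F_t$. This is a loop in $\G(M)$, and it is the identity near $Z_c$.

By variation of constants, $a_t$ is generated by
\[
\int_0^1(\phi^s_{F_t})_*X_{\dot F_t}\,ds=X_{\dot F_t}-\tfrac12[X_{F_t},X_{\dot F_t}]+O(\epsilon^3),
\]
where the error is uniform on $M$ and in $t$. Its Hamiltonian is thus
\[
\epsilon\dot A_t+\epsilon^2\Bigl(\dot B_t-\tfrac12\{A_t,\dot A_t\}\Bigr)+O(\epsilon^3)=\epsilon\dot A_t+\epsilon^2S+O(\epsilon^3).
\]
On $Z_0$ we have $\dot A_t=0$ and $S>0$, so the loop is positive there when $\epsilon$ is small.
\end{proof}

\subsection{Loops from displacement}
For the coisotropic part we adapt Sikorav's commutator trick \cite{Si}.

\begin{proof}[Proof of Lemma~\ref{lem:displace}]
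Let $\psi_s$, $0\le s\le1$, be a path in $\G(M)$ from the identity to an element $\psi$ which displaces $Z_c$. Choose a function $f$ which equals one near $Z_c$ and whose support is displaced by $\psi$, and write $\phi^t=\phi_f^t$. Since $Z_c$ is compact and invariant under the Reeb flow, each $\phi^t$ agrees with $r_t$ near $Z_c$.

For $T>0$, concatenate the following three paths in $\G(M)$:
\begin{align*}
&\phi^t\,\psi\,\phi^{-t}\,\psi^{-1}, && 0\le t\le T;\\
&\phi^T\,\psi_{1-s}\,\phi^{-T}\,\psi^{-1}, && 0\le s\le1;\\
&\psi_{1-s}^{-1}, && 0\le s\le1.
\end{align*}
The result begins and ends at the identity. The first path is a product of two flows with disjoint supports, and its Hamiltonian equals one on $Z_c$. On $Z_c$, the Hamiltonian of the second path is that of $\psi_{1-s}$ composed with $r_{-T}$, so it is bounded there independently of $T$. The third path does not depend on $T$. For large $T$, the Hamiltonian $h_t$ of the concatenation therefore satisfies
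\[
\int\min_{Z_c}h_t\,dt>0.
\]
Reparametrize the concatenation to obtain a smooth $2\pi$-periodic path $\ell_t$, and keep the notation $h_t$. The integral over one period is unchanged.

Choose a smooth $2\pi$-periodic function $u$ with $\dot u(t)+\min_{Z_c}h_t>0$ for all $t$. The loop $b_t=r_{u(t)}\ell_t$ has Hamiltonian $\dot u(t)+h_t\circ r_{-u(t)}$, which is positive on the invariant set $Z_c$.
\end{proof}

Theorem~\ref{thm:short} is now proved.

\section{Proof of Theorem~\ref{thm:rate}}\label{sect:ratepf}
For the lower bound, we lift to a lens space of prime order and compare each embedded path with a rotation which ends at a deck transformation. For the upper bound, we show that a toric Hamiltonian can be changed outside $\Delta$ without affecting the growth of the norm.

\subsection{The lower bound}
Choose $g\in G$ of smallest age. After a unitary change of coordinates, $g=\diag(e(v_j))$ with $0<v_j<1$ and $\sum_jv_j=\mu(G)$. Some power of $g$ has prime order $p$. Let $L$ be the quotient of the sphere by this power, and let $c_j$ be the selectors of Theorem~\ref{thm:AAS} on $\G(L)$. For $u\in\R^n$, let $\rho_u\in\G(L)$ be the class of the path $\diag(e(tu_j))$, $0\le t\le1$.

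\begin{lemma}\label{lem:linear}
For all $u\in\R^n$, we have $c_0(\rho_u)\geq\frac1n\sum_ju_j$.
\end{lemma}

\begin{proof}
Suppose first that $u_i-u_j\notin\frac1p\Z$ for $i\neq j$. By Theorem~\ref{thm:AAS}(\ref{s:spec}), each value $T=c_j(\rho_u)$ is congruent modulo one to some $u_i$. The discriminant points of $r_{-T}\rho_u$ on $L$ then form a single coordinate circle, whose total cohomology has dimension two.

If two selectors with odd indices took the same value at $\rho_u$, the maximal block of equal values containing them would have $l\geq3$, or else $l=2$ and $j$ odd, in the notation of Theorem~\ref{thm:AAS}(\ref{s:mult}). Either case requires dimension at least three. Hence
\[
c_{-2n+1}(\rho_u)<c_{-2n+3}(\rho_u)<\dots<c_{-1}(\rho_u)<c_{1}(\rho_u)=c_{-2n+1}(\rho_u)+1 .
\]
The first $n$ of these numbers are distinct modulo one, so they are congruent to $u_1,\dots,u_n$ in some order.

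It follows that the continuous function
\[
u\mapsto\sum_{j=1}^{n}c_{1-2j}(\rho_u)-\sum_{j=1}^nu_j
\]
takes integer values on a dense subset of $\R^n$. It is therefore constant, and it vanishes at $u=0$. The lemma follows because $c_{1-2j}\le c_0$ for $j\geq1$.
\end{proof}

A contact isotopy of $S^{2n-1}/G$ starting at the identity lifts to a $G$-equivariant isotopy of the sphere, which descends to $L$. This defines a homomorphism $\phi\mapsto\widetilde\phi$ from $\G(S^{2n-1}/G)$ to $\G(L)$. Conjugation by $\rho_v$ acts on paths as conjugation by its endpoint $g$, so $\rho_v$ commutes with every $\widetilde\phi$.

\begin{lemma}\label{lem:embedded}
If $\phi\in\G(S^{2n-1}/G)$ is embedded, then $c_0(\rho_{-v}\widetilde\phi)<0$.
\end{lemma}

\begin{proof}
Let $\phi_t$ be an embedded path from the identity which represents $\phi$. The function $c_0(\rho_{-v}\widetilde\phi_t)$ is continuous in $t$. It is negative at $t=0$ because $\rho_{-v}$ is represented by a negative path. If it vanished at some $t>0$, then $g^{-1}\bar\phi_t$ would have a discriminant point on the sphere. As $g$ is a deck transformation, this point would project to a discriminant point of $\phi_t$, contradicting embeddedness.
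\end{proof}

Suppose now that $r_T$ is a product of $N$ embedded elements and any number of negative elements, in any order. Lift this factorization to $L$ and multiply each of the $N$ embedded factors by $\rho_{-v}$. This writes $\rho_{T\one-Nv}$ as a product of elements on which $c_0$ is negative. The product is not empty, since $c_0(\rho_{T\one})\geq T>c_0(\id)$. Repeated use of Theorem~\ref{thm:AAS}(\ref{s:tri}), together with Lemma~\ref{lem:linear}, gives
\[
T-\frac{N\mu(G)}{n}\le c_0(\rho_{T\one-Nv})<0 .
\]
Thus $N>nT/\mu(G)$. This bounds both $\dis(r_T)$ and the number of positive factors in the definition of $\osc(r_T)$, so it proves the lower bound for all three norms.

\subsection{Toric flows supported away from $\Delta$}
For the rest of the section we work on $L(k;w)$. The next lemma uses an unbounded version of McDuff's probes \cite{Mc} to find many disjoint copies of the support of a flow. It then spreads the flow over these copies, as in the displacement arguments of \cite{Si} and \cite{BIP}.

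\begin{lemma}\label{lem:free}
If $K$ is a toric Hamiltonian supported in $\{x_j>a_{ij}x_i\}$ for some $i\neq j$, then $\|\phi_K^1\|=0$.
\end{lemma}

\begin{proof}
Put $a=a_{ij}$ and $y=x_j-ax_i$. Let $C\subset\{y>0\}$ be the support of $K$ in the symplectization, which is a cone over a compact set. Choose $c>0$ so that $cy+K>0$ on $C$.

On $\{y>0\}\subset\C^n$, the function $\zeta=z_i\,e(a\theta_j)$ is smooth, and it is $G$-invariant because $w_i+aw_j\equiv0\pmod k$. The identity
\[
x_i\,d\theta_i+x_j\,d\theta_j=x_i\,d(\theta_i+a\theta_j)+y\,d\theta_j
\]
shows that $\zeta$, $(y,\theta_j)$, and the other coordinates identify $\{y>0\}$ with the symplectic product $\C\times(\R_{>0}\times\R/\Z)\times\C^{n-2}$. The Hamiltonian $\sqrt y\,\mathrm{Im}\,\zeta$ is $G$-invariant and homogeneous of degree two. Its flow is complete on $\{y>0\}$, preserves $y$, and translates $\zeta/\sqrt y$ at a constant non-zero speed. Since $\zeta/\sqrt y$ is bounded on $C$, the images of $C$ at widely spaced times are disjoint.

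Fix a positive integer $Q$, and cut this Hamiltonian off outside a conical neighborhood of the set swept out by $C$ in a long finite time. We obtain elements $\psi_1,\dots,\psi_Q\in\G(L(k;w))$ such that the cones $\psi_l(C)$ are pairwise disjoint and $y\circ\psi_l=y$ near $C$. The Hamiltonian $K_Q=\sum_lK\circ\psi_l^{-1}$ generates
\[
\phi^t_{K_Q}=\prod_{l=1}^Q\psi_l\,\phi_K^t\,\psi_l^{-1}.
\]
In the bi-invariant metric defined by $\zig$, the $l$th factor lies within distance $2\zig(\psi_l)$ of $\phi_K^t$. The distance from $\phi^t_{K_Q}$ to $\phi_K^{Qt}$ is therefore bounded in $t$, and
\begin{equation}\label{eq:copies}
\|\phi^1_{K_Q}\|=Q\,\|\phi_K^1\| .
\end{equation}

We next bound the left-hand side independently of $Q$. Choose $\epsilon\in(0,1)$ so that $y>\epsilon E$ on every $\psi_l(C)$. Let $\beta:\R\to\R_{>0}$ be smooth, with $0\le\beta'\le1$ and $\beta(u)=u$ for $u\geq\epsilon$. The toric Hamiltonian $P=E\,\beta(y/E)$ is positive, and it equals $y$ near each $\psi_l(C)$. Because $-a\le y/E\le1$, the partial derivatives of $P$ are at most $a+2$ in absolute value. Hence some constant $B$, independent of $Q$, bounds the partial derivatives of both $cP$ and $cy+K$.

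Near $\psi_l(C)$ we have $P=y\circ\psi_l^{-1}$ and $K_Q=K\circ\psi_l^{-1}$, while $K_Q$ vanishes outside these cones. Thus $P$ and $K_Q$ Poisson commute, and $cP+K_Q$ is positive. The flow of $cP+K_Q$ preserves each $\psi_l(C)$, where it is conjugate to the flow of $cy+K$ on $C$. On the complement of these cones it is the flow of $cP$. By the first part of Lemma~\ref{lem:toric}, neither $\phi^t_{cP}$ nor $\phi^t_{cP+K_Q}$ has a discriminant point for $0<t<1/(kB)$. Equation~\ref{eq:cut} now gives
\[
\|\phi^1_{K_Q}\|\le\|\phi^1_{cP+K_Q}\|+\|\phi^1_{cP}\|\le2kB .
\]
Since $Q$ is arbitrary, Equation~\ref{eq:copies} forces $\|\phi_K^1\|=0$.
\end{proof}

\subsection{The upper bound}
Fix $\Lambda'>\Lambda(k;w)$. We will replace $E/\Lambda'$ by a Hamiltonian which agrees with it near $\Delta$ and has no closed orbit of period less than one.

For $s>0$, the toric Hamiltonian
\[
m_s(x)=\Bigl(\sum_{v\in V}\langle v,x\rangle^{-s}\Bigr)^{-1/s}
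\]
has positive partial derivatives and satisfies $k^{-1/s}m\le m_s\le m$. Take $s$ so large that $u=E/(\Lambda'm_s)$ satisfies $u<1-\epsilon$ on $\Delta$ for some $\epsilon>0$. Choose a smooth, concave, non-decreasing function $\chi:\R_{\geq0}\to[0,1]$ with $\chi(t)=t$ for $t\le1-\epsilon$, and set
\[
H=m_s\,\chi(u).
\]
Then $0<H\le m$, and $H=E/\Lambda'$ near $\Delta$. Moreover,
\[
\partial_jH=\frac{\chi'(u)}{\Lambda'}+\bigl(\chi(u)-u\chi'(u)\bigr)\partial_jm_s .
\]
Both terms are non-negative, the second by concavity. They cannot vanish together, because $\chi(u)>0$. The second part of Lemma~\ref{lem:toric} and Equation~\ref{eq:cut} give $\|\phi_H^{\Lambda'}\|\le\Lambda'$.

The difference $E-\Lambda'H$ vanishes near $\Delta$, and the open sets $\{x_j>a_{ij}x_i\}$ cover the complement of $\Delta$. A partition of unity on the simplex $\{\sum_j x_j=1\}$ writes this difference as a finite sum of toric Hamiltonians $K_{ij}$ to which Lemma~\ref{lem:free} applies. All of these flows commute, so
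\[
\kappa_\nu\le\|r_1\|\le\|\phi_H^{\Lambda'}\|+\sum_{i\neq j}\|\phi^1_{K_{ij}}\|\le\Lambda' .
\]
Letting $\Lambda'$ decrease to $\Lambda(k;w)$ completes the proof of Theorem~\ref{thm:rate}.

\medskip
\noindent\textbf{Remark} Every coordinate of a point of $\Delta$ is positive. Every coordinate of a vector in $V$ is at least $1/k$, and $\one/k$ belongs to $V$ only when the weights are equal. Thus $\Lambda(k;w)<k=1/\sigma$ for unequal weights, which gives a second, quantitative proof of Corollary~\ref{cor:lens} for lens spaces.

\section{Examples}\label{sect:ex}
We evaluate the bounds of Theorem~\ref{thm:rate} in two families.

\subsection{Weights of both signs}
Suppose that $r$ of the weights equal $1$ and the remaining $s=n-r$ equal $-1$, where $r\geq s\geq1$. If $w_i$ and $w_j$ have opposite signs, then $a_{ij}=a_{ji}=1$. Hence $\Delta$ is the ray through $\one$, and the two bounds coincide. The $l$th power of the generator has age $(rl+s(k-l))/k$, which is smallest when $l=1$. For each of the three norms, we obtain
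\[
\kappa_\nu=\frac{nk}{r+(k-1)s}.
\]
The length of the Reeb path grows at rate $k$, whereas $\kappa_\nu\le n/s$ for every $k$. In a fixed dimension, the ratio of length to norm can therefore be arbitrarily large.

\subsection{Three-dimensional lens spaces}
Consider $L(p,q)$ with $0<q<p$, and let $q^*\in\{1,\dots,p-1\}$ be the inverse of $q$ modulo $p$. The cone $\Delta$ is spanned by $(1,p-q^*)$ and $(p-q,1)$. Both vectors pair integrally with $\N$, and they pair to one with $(q^*,1)/p$ and $(1,q)/p$, respectively. Thus $m=1$ at both. Since $m$ is concave, the maximum of $E/m$ is attained at one of them, and
\[
\frac{2}{\mu(G)}\le\kappa_\nu\le p+1-\min(q,q^*).
\]

For $q=1$ both sides equal $p$, and for $q=p-1$ both equal $2$. There are also exact values in between. Suppose that $d\geq2$ divides $p$, that $p$ divides $d(d-2)$, and that $q=p+1-d$. Then $q^*=q$ and $G$ contains the scalar $e(1/d)$, so $\kappa_\nu=d$. For instance, the rate is $4$ on $L(8,5)$ and $5$ on $L(15,11)$.

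The first case in which the bounds differ is $L(5,2)$. Here the earlier estimates give $1\le\kappa_\nu\le5$ \cite{AAS}, and Theorem~\ref{thm:rate} gives $10/3\le\kappa_\nu\le4$. We do not know the exact value.

\end{document}
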